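\documentclass[runningheads,envcountsame,a4paper]{llncs}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{microtype}

\spnewtheorem*{definition*}{Definition}{\bfseries\upshape}{\itshape}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cx}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\abs}[1]{{\lvert#1\rvert}}
\newcommand{\floor}[1]{{\lfloor#1\rfloor}}
\newcommand{\eword}{\varepsilon}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Reachability Sequences and\\ Singular Switched Linear Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Reachability Sequences and Singular Switched Linear Systems}
\institute{}
\maketitle

\begin{abstract}
We determine when a discrete-time switched linear system is reachable,
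without the usual assumption that its state matrices are invertible. The
problem goes back to Stanford and Conner (1980). We give a necessary and
sufficient condition, prove that testing it is P-complete, and show that a
reachable system of dimension $n$ needs a switching sequence of length at
most $n(n+1)/2$, which is sharp. From this we derive a graph criterion for
structural reachability that extends Lin's theorem. In contrast, reaching a
subspace of codimension one is PSPACE-complete, and steering all coordinates
but one may take $2^{n-O(\log n)}$ steps.
\end{abstract}

\section{Introduction}

Switched linear systems describe plants whose dynamics can be chosen at each
step from a finite list. They arise in multi-rate sampling, in the scheduling
of actuators and sensors, and in networks with changing
links~\cite{SC80,SG05}. The first question about such a plant is whether
every state can be reached by a suitable choice of switchings and inputs. The
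answer is well known when all state matrices are invertible. However, a
reset, a delay line, or a node that temporarily has no incoming link can make
a state matrix singular. In this paper we answer the question for arbitrary
matrices. We begin with notation.

Let $\K$ be a field. A \emph{switched linear system} (a \emph{system} for
short) of dimension $n$ consists of a finite set $I$ of \emph{modes} and, for
each $i\in I$, an $n\times n$ matrix $A_i$ and a matrix $B_i$ with $n$ rows
over $\K$. A word $\sigma=i_1\ldots i_L\in I^*$ and inputs $u_1,\ldots,u_L$
drive the state by the rule
\[x_t=A_{i_t}x_{t-1}+B_{i_t}u_t,\qquad t=1,\ldots,L.\]
The system is \emph{reversible} if all $A_i$ are invertible. For $x_0=0$ the
possible final states form a subspace $R(\sigma)$. If $\eword$ is the empty
word, then
\begin{equation}\label{eq:R}
R(\eword)=0,\qquad R(\sigma i)=A_iR(\sigma)+\im B_i.
\end{equation}
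We write $[n]=\{1,\ldots,n\}$. For $D\subseteq[n]$ we denote by $\K^D$ the
span of the standard basis vectors $e_d$, $d\in D$.

\begin{definition*}
A word $\sigma$ is a reachability sequence if $R(\sigma)=\K^n$. A system is
reachable if it has a reachability sequence.
\end{definition*}

A real vector space of finite dimension is not a countable union of proper
subspaces. Hence a real system is reachable iff its \emph{reachable set}
$\cR=\bigcup_\sigma R(\sigma)$ equals $\R^n$. For rational matrices the
answer is the same over $\Q$ and over $\R$.

The set $\cR$ was studied by Stanford and Conner~\cite{SC80,CS87}, who found
that it is a subspace under additional hypotheses but not in general. Its
span is the least subspace $\cV$ that contains all $\im B_i$ and is invariant
under all $A_i$. For reversible real systems Ge, Sun, and Lee~\cite{GSL01}
proved that $\cR=\cV$; see also~\cite{XW03,SG05,JLL09}. Under an
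invertibility assumption, Egerstedt and Babaali~\cite{EB05} obtained a
quadratic bound on the length of a shortest reachability sequence. More
recently, Mason and Girard~\cite{MG25} gave a Kalman-type criterion for
reversible systems, with length estimates that are tight in several cases.

For singular matrices the condition $\cV=\K^n$ is not sufficient. If $n=2$,
$A_1=A_2=0$, $B_1=e_1$, and $B_2=e_2$, then $\cR$ is the union of the two
axes. Nor can one discard the modes with $\im A_i+\im B_i\ne\K^n$. Indeed, if
$A_1$ in this example is replaced by the identity, then the word $21$ is a
reachability sequence, and mode $2$ is indispensable. To our knowledge,
neither an efficient criterion nor a polynomial bound on the length was known
in general. Our first result provides both.

\begin{theorem}\label{th:main}
For a system of dimension $n$ over any field the following are equivalent:
\begin{enumerate}
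\item[\textup{(a)}] the system is reachable;
\item[\textup{(b)}] for every subspace $W\ne\K^n$ there is a mode $i$ such
that
\[W+\im A_i+\im B_i=\K^n\quad\text{and}\quad A_iW+\im B_i\not\subseteq W;\]
\item[\textup{(c)}] there is a reachability sequence of length at most
$n(n+1)/2$.
\end{enumerate}
The bound in \textup{(c)} is attained for every $n$. For rational systems,
deciding reachability is \textup{P}-complete, and a sequence as in
\textup{(c)} can be found in polynomial time whenever it exists.
\end{theorem}

We claim no novelty for the value $n(n+1)/2$ in the reversible case; the
point is that singular modes do not increase it. The theorem also tells when
the reachable set of a real system is a subspace. This happens iff the
restriction of the system to $\cV$ satisfies (b), which for rational matrices
can be checked in polynomial time.

In network applications one often knows only which entries may be nonzero. A
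\emph{pattern} declares each entry of each $A_i$ and $B_i$ to be either zero
or \emph{free}. A \emph{realization} gives arbitrary real values to the free
entries. The digraph $G_i$ of mode $i$ has one vertex for each column of
$(A_i\;B_i)$, namely the states $1,\ldots,n$ and the inputs. It has an arc
$u\to v$ whenever the entry in row $v$ and column $u$ is free.

\begin{definition*}
Let $D\subseteq[n]$. Mode $i$ covers $D$ if the vertices of $D$ can be
assigned pairwise distinct in-neighbours in $G_i$. Mode $i$ enters $D$ if
$G_i$ has an arc from a vertex outside $D$ to a vertex of $D$.
\end{definition*}

By a theorem of Lin~\cite{Lin74}, extended to several inputs in~\cite{SP76},
a pattern with one mode has a reachable realization iff this mode covers and
enters every nonempty $D$. Criteria for switched systems were given by Liu,
Lin, and Chen~\cite{LLC13} in continuous time, and by Zhang, Xia, and
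Li~\cite{ZXL23} in continuous time and for reversible systems in discrete
time. Our second result treats all patterns in discrete time.

\begin{theorem}\label{th:struct}
A pattern has a reachable realization iff for every nonempty $D\subseteq[n]$
there is a mode that both covers and enters $D$. In this case all
realizations outside a proper algebraic subset are reachable. The condition
can be tested in deterministic polynomial time.
\end{theorem}

Finally, suppose that only a part of the state is to be controlled. Let $P$
be a $k\times n$ matrix of rank $k$. We say that $\sigma$ \emph{steers} $P$
if $PR(\sigma)=\K^k$. Denote by $\ell(n,k)$ the length of a shortest such
word in the worst case, over all systems of dimension $n$ and all $P$ that
can be steered. Theorem~\ref{th:main} says that $\ell(n,n)=n(n+1)/2$. For
reversible real systems the case $k<n$ is no harder, since one word has
$R(\sigma)=\cV$. For singular systems the situation changes already at
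$k=n-1$.

\begin{theorem}\label{th:partial}
Over any field, for $1\le k<n$ we have
\[\frac12\binom{n}{\min\{k,\floor{n/2}\}}\le\ell(n,k)\le
\sum_{h=1}^{k}\binom nh.\]
For rational systems it is \textup{PSPACE}-complete to decide whether some
word steers a given $P$, and also whether $\dim R(\sigma)\ge n-1$ for some
word $\sigma$. Both problems remain hard for four modes, one input, and
entries in $\{0,1\}$, the first one even if $P$ just deletes one coordinate.
\end{theorem}

\section{Proofs of the Main Results}

It is convenient to work with the dual problem. Replace every $A_i$ by its
transpose and put $C_i=B_i^{\mathsf T}$. Unless stated otherwise, $A_i$
denotes the transposed matrix throughout this section. For a word
$\sigma=i_1\ldots i_L$ consider the linear map
\[O_\sigma\colon x\mapsto\bigl(C_{i_1}x,\;C_{i_2}A_{i_1}x,\;\ldots,\;
C_{i_L}A_{i_{L-1}}\cdots A_{i_1}x\bigr),\]
which lists the outputs produced from the initial state $x$. Its kernel
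$N(\sigma)$ satisfies
\begin{equation}\label{eq:N}
N(\eword)=\K^n,\qquad
N(i\sigma)=\{x\mid C_ix=0,\ A_ix\in N(\sigma)\}.
\end{equation}
We say that $\sigma$ \emph{distinguishes} a subspace $U$ if
$U\cap N(\sigma)=0$. Such a word also distinguishes every subspace of $U$.

Comparing (\ref{eq:R}) with (\ref{eq:N}), we see by induction that
$N(\sigma)$ is the annihilator of $R(\tilde\sigma)$, where $\tilde\sigma$ is
$\sigma$ read backwards. Therefore $\tilde\sigma$ steers $P$ iff $\sigma$
distinguishes the $k$-dimensional subspace $\im P^{\mathsf T}$. In
particular, $\tilde\sigma$ is a reachability sequence iff $\sigma$
distinguishes $\K^n$.

Call a mode $i$ \emph{safe} on $U$ if $U\cap\ker A_i\cap\ker C_i=0$. It is
then safe on every subspace of $U$. Put
\[U\cdot i=A_i(U\cap\ker C_i),\]
and extend this action to words from left to right. If $i$ is safe on $U$,
then $\dim(U\cdot i)=\dim(U\cap\ker C_i)$.

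\begin{lemma}\label{lm:step}
A word $i\sigma$ distinguishes $U$ iff $i$ is safe on $U$ and $\sigma$
distinguishes $U\cdot i$. The empty word distinguishes only the zero
subspace.
\end{lemma}
\begin{proof}
By (\ref{eq:N}), the matrix $A_i$ maps $U\cap N(i\sigma)$ onto
$(U\cdot i)\cap N(\sigma)$, and the kernel of this map is
$U\cap\ker A_i\cap\ker C_i$. The domain is zero iff both the kernel and the
image are zero. The last claim holds because $N(\eword)=\K^n$.\qed
\end{proof}

A \emph{trap} is a nonzero subspace $T$ such that every mode $i$ that is safe
on $T$ satisfies $C_iT=0$ and $A_iT\subseteq T$. For such a mode $A_i$ is
injective on $T$, and so $T\cdot i=A_iT=T$. Taking for $T$ the annihilator of
$W$, we see that condition (b) of Theorem~\ref{th:main} says exactly that
there is no trap.

\begin{lemma}\label{lm:trap}
If there is a trap, then no word distinguishes $\K^n$.
\end{lemma}
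\begin{proof}
A word that distinguishes $\K^n$ also distinguishes the trap $T$. Take a
shortest word that distinguishes $T$. Since $T\ne0$, it has the form
$i\sigma$. By Lemma~\ref{lm:step}, the mode $i$ is safe on $T$ and the
shorter word $\sigma$ distinguishes $T\cdot i=T$, a contradiction.\qed
\end{proof}

The converse is the main step. Its proof is a linear counterpart of the
construction of adaptive distinguishing sequences by Lee and
Yannakakis~\cite{LY94}, with safe modes in place of their valid inputs.

\begin{lemma}\label{lm:greedy}
If there is no trap, then some word of length at most $n(n+1)/2$
distinguishes $\K^n$.
\end{lemma}
\begin{proof}
First we build a chain $\K^n=V_0\supsetneq V_1\supsetneq\dots\supsetneq V_r=0$
and modes $j_1,\ldots,j_r$. Suppose that $V_{p-1}\ne0$ is already defined. As
it is not a trap, there is a mode $j_p$ that is safe on $V_{p-1}$ and for
which
\begin{equation}\label{eq:chain}
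V_p=\{x\in V_{p-1}\mid C_{j_p}x=0,\ A_{j_p}x\in V_{p-1}\}
\end{equation}
is a proper subspace of $V_{p-1}$. The chain reaches zero after $r\le n$
steps.

For a nonzero subspace $U$ let $d(U)$ be the least $p$ such that
$U\not\subseteq V_p$. If $p=d(U)$, then $U\subseteq V_{p-1}$ and
$\dim V_{p-1}\le n-p+1$. Hence
\begin{equation}\label{eq:depth}
1\le d(U)\le n-\dim U+1.
\end{equation}

Now start with $U=\K^n$ and repeat the following step while $U\ne0$: let
$p=d(U)$, append the mode $j=j_p$ to the word, and replace $U$ by $U\cdot j$.
The mode $j$ is safe on $U$, because $U\subseteq V_{p-1}$.

We claim that every step either decreases $\dim U$, or preserves $\dim U$ and
decreases $d(U)$. If $C_jU\ne0$, the dimension decreases. Suppose that
$C_jU=0$, so that the dimension is preserved. Choose $x\in U\setminus V_p$.
Since $x\in V_{p-1}$ and $C_jx=0$, it follows from (\ref{eq:chain}) that
$A_jx\notin V_{p-1}$. Thus $U\cdot j\not\subseteq V_{p-1}$, that is,
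$d(U\cdot j)\le p-1$. This proves the claim.

By (\ref{eq:depth}), at most $n-h+1$ steps start from a subspace of dimension
$h$. So $U$ becomes zero after at most
$\sum_{h=1}^n(n-h+1)=n(n+1)/2$ steps. Every step was safe, and by
Lemma~\ref{lm:step} the resulting word distinguishes $\K^n$.\qed
\end{proof}

The bound of the previous lemma is attained even by reversible systems. We
include an example for completeness.

\begin{lemma}\label{lm:sharp}
We have $\ell(n,n)\ge n(n+1)/2$.
\end{lemma}
\begin{proof}
For $1\le i<n$ let $A_i$ exchange $e_i$ and $e_{i+1}$ and fix the other basis
vectors, and let $C_i=0$. Let $A_n$ be the identity and $C_n=e_1^{\mathsf T}$.
All modes are safe on all subspaces. They send $\K^D$ to $\K^{D'}$, where
$D'$ arises from $D$ by an adjacent transposition or by deleting the element
$1$. These operations can turn $[n]$ into the empty set. Each of them lowers
the sum of the elements by at most one, and initially this sum is
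$n(n+1)/2$.\qed
\end{proof}

\begin{lemma}\label{lm:P}
For rational systems, reachability is \textup{P}-complete, and the word of
Lemma~\ref{lm:greedy} can be computed in polynomial time.
\end{lemma}
\begin{proof}
We construct the chain (\ref{eq:chain}), trying all modes at each stage. If
no mode is suitable, then $V_{p-1}$ is a trap and the system is not
reachable. If the chain reaches zero, then the rest of the proof of
Lemma~\ref{lm:greedy}, which uses only the chain, shows that the system is
reachable.

We store $V_p$ as the kernel of a matrix $Z_p$. Here $Z_0$ has no rows, and
$Z_p$ is a maximal independent set of rows of $Z_{p-1}$, $C_{j_p}$, and
$Z_{p-1}A_{j_p}$. Every row of $Z_p$ is a row of a product of at most $p$ of
the given matrices, so it has polynomial bit size. All tests are rank
computations. Further, after a prefix $\tau=i_1\ldots i_t$ of the word, the
current subspace is $A_{i_t}\cdots A_{i_1}N(\tau)$. As $t\le n(n+1)/2$, it
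can be computed from $\tau$ in polynomial time.

For hardness we use the P-complete path system problem~\cite{Cook74}. An
instance consists of a goal $g\in[n]$ and rules $(S,c)$, where
$S\subseteq[n]$ may be empty and $c\in[n]\setminus S$. The question is
whether $g$ lies in the least set $X$ that contains $c$ whenever it contains
the set $S$ of a rule $(S,c)$. After adding the rules $(\{g\},c)$ for all
$c\ne g$, the question becomes whether $X=[n]$.

We describe the system in its original, not dual, form. For each rule $(S,c)$
take a mode with $B=e_c$ and with a diagonal matrix $A$ that has zeros in the
positions of $S$ and ones elsewhere on the diagonal. Then
$\im A+\im B=\Q^{[n]\setminus S}$. Suppose that $X\ne[n]$ and put $W=\Q^X$. A
mode with $W+\im A+\im B=\Q^n$ has $S\subseteq X$, so $c\in X$ and
$AW+\im B\subseteq W$. Thus (b) fails, and by Lemma~\ref{lm:trap} the system
is not reachable. If $X=[n]$, we can list $[n]$ as $c_1,\ldots,c_n$ so that
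there are rules $(S_p,c_p)$ with $S_p\subseteq\{c_1,\ldots,c_{p-1}\}$. Apply
their modes in the order $p=n,\ldots,1$. After the mode with index $p$, the
reached subspace is spanned by $e_{c_p},\ldots,e_{c_n}$. Hence the system is
reachable. The reduction uses logarithmic space.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{th:main}]
Lemma~\ref{lm:trap} gives (a)$\Rightarrow$(b), Lemma~\ref{lm:greedy} gives
(b)$\Rightarrow$(c), and (c)$\Rightarrow$(a) is trivial. The other claims are
Lemmas~\ref{lm:sharp} and~\ref{lm:P}.\qed
\end{proof}

Next we translate the notions of Theorem~\ref{th:struct} into the dual form.
Let $M_i$ be the matrix obtained by writing $A_i$ above $C_i$. Mode $i$ is
safe on $U$ iff $M_i$ is injective on $U$. It covers $D$ iff one can choose a
free entry of $M_i$ in each column indexed by $D$, with no two in the same
row. Call $D$ \emph{closed} for mode $i$ if this mode does not enter $D$.
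This means that all free entries of $M_i$ in the columns indexed by $D$ lie
in rows of $A_i$ indexed by $D$. In that case $A_i\R^D\subseteq\R^D$ and
$C_i\R^D=0$ in every realization. The \emph{support} $\supp T$ of a subspace
$T$ is the set of coordinates that do not vanish identically on $T$.

A trap need not be a coordinate subspace. The next lemma allows us to pass to
its support. It is a form of the classical fact that generic parameters do
not hide nonzero eigenvalues from the outputs (cf.~\cite{Lin74,SP76}).

\begin{lemma}\label{lm:generic}
Let $(A,C)$ be a realization of one mode whose free entries are algebraically
independent over $\Q$. If a subspace $T\subseteq\R^n$ satisfies $AT=T$ and
$CT=0$, then $\supp T$ is closed for this mode.
\end{lemma}
\begin{proof}
Replace $T$ by its complex span and put $D=\supp T$. A union of closed sets
is closed, so $D$ has a largest closed subset $E$, possibly empty. Assume
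that $E\ne D$.

The subspace $\Cx^E$ is invariant under $A$ and lies in $\ker C$. Hence $A$
and $C$ induce maps on $\Cx^n/\Cx^E$, which we identify with the space of
coordinates outside $E$. The image of $T$ in this quotient is nonzero and is
mapped onto itself by $A$. It therefore contains an eigenvector $v$ with an
eigenvalue $\lambda\ne0$. Let $S\subseteq D\setminus E$ be the set of nonzero
coordinates of $v$, and scale $v$ so that one of them equals $1$. We have
\begin{equation}\label{eq:eigen}
\sum_{j\in S}A_{sj}v_j=\lambda v_s\quad(s\notin E),\qquad
\sum_{j\in S}C_{qj}v_j=0\quad(\text{all rows } q).
\end{equation}

For $s\in S$ the right-hand side is nonzero, so row $s$ of $A$ has a free
entry in a column from $S$. Moreover, $E$ is closed and $E\cup S$ is not. So
some column from $S$ has a free entry in a row of $C$ or in a row
$s\notin E\cup S$ of $A$. This gives $\abs S+1$ free entries in different
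rows, each of which occurs in (\ref{eq:eigen}) with a nonzero coefficient.

Every equation of (\ref{eq:eigen}) involves the entries of only one row, so
we can solve for all the chosen entries. Let $\nu$ be the number of free
entries. Then all of them lie in the field generated over $\Q$ by the
$\nu-\abs S-1$ entries not chosen, the number $\lambda$, and $\abs S-1$
coordinates of $v$. This field has transcendence degree at most $\nu-1$,
which contradicts algebraic independence.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{th:struct}]
Call a nonempty set $D\subseteq[n]$ \emph{bad} if it is closed for every mode
that covers it. The condition of the theorem says that there is no bad set.

Let $D$ be bad, and take any realization. If mode $i$ is safe on $\R^D$, then
the columns of $M_i$ indexed by $D$ have a nonzero minor of order $\abs D$. A
nonzero term of this minor shows that $i$ covers $D$. So $D$ is closed for
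$i$. Thus $\R^D$ is a trap, and the realization is not reachable.

Suppose that there is no bad set. Take a realization in which all free
entries are algebraically independent over $\Q$, and assume that it has a
trap $T$. Some mode $i$ covers and enters $D=\supp T$. Since $i$ covers $D$,
some minor of order $\abs D$ in the columns of $M_i$ indexed by $D$ is a
nonzero integer polynomial in the free entries. By independence its value is
nonzero. Hence $i$ is safe on $\R^D$, and so on $T$. Then $A_iT=T$ and
$C_iT=0$, and by Lemma~\ref{lm:generic} the set $D$ is closed for $i$. This
contradicts the choice of $i$.

So there is no trap, and by Lemma~\ref{lm:greedy} some $O_\sigma$ has a
nonzero minor of order $n$. This minor is a nonzero polynomial in the free
entries. Every realization outside its zero set is reachable.

It remains to test the condition. Start with $D=[n]$. While some mode $i$
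covers and enters $D$, delete from $D$ a vertex that has an in-neighbour in
$G_i$ outside $D$. Covering is a bipartite matching problem, so this takes
polynomial time. If the process stops at a nonempty set, that set is bad.
Conversely, let $D'\subseteq D$ be bad. The chosen mode covers $D'$, so $D'$
is closed for it, and the deleted vertex is not in $D'$. Hence the process
ends with the empty set iff there is no bad set.\qed
\end{proof}

We turn to Theorem~\ref{th:partial}. By duality, $\ell(n,k)$ is the length of
a shortest word distinguishing a $k$-dimensional subspace in the worst case.
For the upper bound we use the exterior algebra argument known from the two
families theorem~\cite{Lov77,Fra82}.

\begin{lemma}\label{lm:up}
We have $\ell(n,k)\le\sum_{h=1}^k\binom nh$.
\end{lemma}
\begin{proof}
Let $i_1\ldots i_L$ be a shortest word that distinguishes a $k$-dimensional
subspace $U$. For $0\le t<L$ put $U_t=U\cdot i_1\ldots i_t$ and
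$O_t=O_{i_{t+1}\ldots i_L}$. By Lemma~\ref{lm:step} and minimality,
$1\le\dim U_t\le k$ and $O_t$ is injective on $U_t$. If $s<t$, then $O_t$ is
not injective on $U_s$, since otherwise the shorter word
$i_1\ldots i_si_{t+1}\ldots i_L$ would distinguish $U$.

Fix $h$, and let $t_1<\dots<t_q$ be the indices with $\dim U_t=h$. Let
$\omega_a\in\bigwedge^h\K^n$ be the wedge product of a basis of $U_{t_a}$.
The linear map $\bigwedge^hO_{t_b}$ sends $\omega_1,\ldots,\omega_{b-1}$ to
zero, but not $\omega_b$. Hence $\omega_1,\ldots,\omega_q$ are linearly
independent and $q\le\binom nh$. It remains to sum over $h$.\qed
\end{proof}

For the lower bound we force a walk through a long list of subsets of equal
size. This device was used for automata by Sokolovskii~\cite{Sok71} and
Panteleev~\cite{Pan15}.

\begin{lemma}\label{lm:low}
For $1\le k<n$ we have $\ell(n,k)\ge\binom nk$. If $\floor{n/2}<k<n$, then
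also $\ell(n,k)\ge\frac12\binom n{\floor{n/2}}$.
\end{lemma}
\begin{proof}
Let $D_1,\ldots,D_m$ be distinct $h$-element subsets of $[n]$, where
$h\ge1$. For $t<m$ let $C_t=0$, and let $A_t$ map the standard basis of
$\K^{D_t}$ onto that of $\K^{D_{t+1}}$ and all other basis vectors to zero.
Let $A_m=0$, and let $C_m$ be the projection onto the coordinates in $D_m$.
Mode $t$ is safe on $\K^D$ iff $D\subseteq D_t$. Thus $t$ is the only mode
safe on $\K^{D_t}$, and the shortest word distinguishing $\K^{D_1}$ is
$12\ldots m$. Taking all $k$-element subsets, we get the first bound.

Now let $\floor{n/2}<k<n$ and $h=\floor{(n-1)/2}+1$, so that $h\le k$. Take
as $D_1,\ldots,D_m$ all $h$-element subsets that contain $n$. Then
\[m=\binom{n-1}{\floor{(n-1)/2}}\ge\frac12\binom n{\floor{n/2}}.\]
Add a mode $0$. Let $A_0$ map $e_1,\ldots,e_h$ onto the standard basis of
$\K^{D_1}$ and all other basis vectors to zero. Let $C_0$ be the projection
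onto the coordinates $h+1,\ldots,k$.

Consider $U=\K^{[k]}$. No $D_t$ contains $[k]$, because $h\le k$ and
$n\in D_t\setminus[k]$. So $0$ is the only mode safe on $U$, and
$U\cdot0=\K^{D_1}$. Mode $0$ is not safe on any $\K^{D_t}$, since
$A_0e_n=0$ and $C_0e_n=0$. Hence the shortest word distinguishing $U$ is
$012\ldots m$.\qed
\end{proof}

\begin{lemma}\label{lm:pspace}
For rational matrices, the following problems are \textup{PSPACE}-complete:
whether some word distinguishes a given subspace $U$, and whether
$\dim N(\sigma)\le1$ for some word $\sigma$. They remain hard for four modes,
entries in $\{0,1\}$, matrices $C_i$ with one row, and a coordinate
hyperplane $U$.
\end{lemma}
\begin{proof}
We have $\dim N(\sigma)\le1$ iff $\sigma$ distinguishes one of the $n$
coordinate hyperplanes. So it is enough to prove membership in PSPACE for the
first problem.

Multiplying the matrices by nonzero scalars does not change $N(\sigma)$. We
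may thus assume that they are integral, and that a basis of $U$ is given as
the columns of an integer $n\times k$ matrix $Y$. Let $H\ge2$ bound the
absolute values of all entries. A word $\sigma$ distinguishes $U$ iff
$O_\sigma Y$ has rank $k$. If there is such a word, then by Lemma~\ref{lm:up}
there is one of length less than $2^n$. For this word, $O_\sigma Y$ has a
nonzero minor $\Delta$ of order $k$ with
\[\abs\Delta\le k!\,(nH)^{k2^n}\le2^{2^s},\]
where $s$ is polynomial in the input size. One of the first $2^s+1$ primes
does not divide $\Delta$, and these primes have $O(s)$ bits. Conversely, if
$O_\sigma Y$ has rank $k$ modulo a prime, then it has rank $k$ over $\Q$.

We therefore guess a prime $p$ with $O(s)$ bits and check that $Y$ has rank
$k$ modulo $p$. Then we guess the word one mode at a time. We store only the
current subspace of $\F_p^n$, check that each mode is safe on it, and accept
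when it becomes zero. This is correct by Lemma~\ref{lm:step} and uses
polynomial space. By Savitch's theorem the problem is in PSPACE.

For hardness we use Kozen's theorem~\cite{Koz77}: it is PSPACE-complete to
decide whether given complete deterministic automata over $\{0,1\}$ accept a
common word. Let the automata have disjoint state sets $Q_1,\ldots,Q_r$ and
initial states $s_1,\ldots,s_r$, where $r\ge1$. Add an automaton with
$Q_0=\{s_0,z\}$ and initial state $s_0$, in which both states accept and all
transitions lead to $z$. This does not change the answer.

The coordinates of our system are the states of all these automata and new
points $o_0,\ldots,o_r$. List the coordinates other than
$z,s_0,\ldots,s_r$ as $p_1,\ldots,p_m$. There are four modes $0,1,\#,f$.
Their matrices act on the basis vectors as follows, and every basis vector
not mentioned is sent to zero.
\begin{itemize}
\item $A_0$ and $A_1$ move the states of the automata along their
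transitions.
\item $A_\#$ sends each accepting state of $Q_j$ to $o_j$.
\item $A_f$ fixes $s_0,\ldots,s_r$ and sends $p_t$ to $p_{t-1}$ for $t\ge2$.
\end{itemize}
Put $C_0=C_1=C_\#=0$ and $C_f=e_{p_1}^{\mathsf T}$. Let $U$ be spanned by all
basis vectors except $e_z$, and let $U'\subseteq U$ be spanned by
$e_{s_0},\ldots,e_{s_r}$.

Suppose that all the automata accept a word $w$. Then $f^mw\#f^m$
distinguishes $U$. Indeed, the first block takes $U$ to $U'$, the block $w\#$
takes $U'$ to the span of $e_{o_0},\ldots,e_{o_r}$, and the last block takes
this span to zero. The steps with $f$ are safe because
$\ker A_f\cap\ker C_f$ is spanned by $e_z$. The other steps are safe because
they send $r+1$ basis vectors to $r+1$ distinct basis vectors.

Conversely, let a word distinguish $U$, and hence $U'$. Since
$U'\cdot f=U'$, we can delete its leading letters $f$ and get a word $\sigma$
that still distinguishes $U'$. Let $w$ be the longest prefix of $\sigma$ in
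$\{0,1\}^*$. The subspace $U'\cdot w$ is spanned by the states reached in the
$r+1$ automata. It is nonzero, so $w$ is followed in $\sigma$ by $f$ or $\#$.
If $w$ is empty, this letter is $\#$ by the choice of $\sigma$. If $w$ is not
empty, then $e_z\in U'\cdot w$, so $f$ is not safe and the letter is again
$\#$. As $\#$ is safe on $U'\cdot w$, all the automata accept $w$.

The same system works for the second problem. If $\sigma$ distinguishes the
hyperplane $U$, then $\dim N(\sigma)\le1$. Conversely, let
$\dim N(\sigma)\le1$. Then $\sigma$ begins with $f$, since otherwise
$N(\sigma)$ contains both $e_{o_0}$ and $e_{o_1}$. Hence $N(\sigma)$ is
spanned by $e_z$, and $\sigma$ distinguishes $U$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{th:partial}]
Combine Lemmas~\ref{lm:up}, \ref{lm:low}, and~\ref{lm:pspace} with the
duality described at the beginning of this section.\qed
\end{proof}

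\section{Remarks and Related Work}

Read in the dual form, our theorems describe when a single switching sequence
determines the initial state from the outputs. In particular, consider a
Mealy automaton with state set $\F_q^n$ in which each input letter has an
affine transition map and an affine output map. Two states give the same
output on $\sigma$ iff their difference lies in the subspace $N(\sigma)$ of
the linear parts. So if such an automaton has a preset distinguishing
sequence, it has one of length at most $n(n+1)/2$, which is quadratic in the
logarithm of the number of states. The subspace $U\cdot\sigma$ does not
depend on the outputs observed. This explains why a method designed for
adaptive experiments~\cite{LY94} yields preset sequences here.

Mere decidability of reachability can also be obtained from general results.
Over $\Q$, the determinant of the reachability Gramian of $\sigma$ is
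computed by a polynomial automaton, and it is decidable whether such an
automaton computes the zero function~\cite{BDSW17}. That route gives no
polynomial bound on the running time or on the length of the sequence.

A reachability sequence takes any initial state to any final state under
suitable inputs, so Theorem~\ref{th:main} also decides complete
controllability. The weaker requirement that every state can be driven to
zero admits no algorithm. For real systems with all $B_i=0$ it holds iff some
product of the $A_i$ is zero, and this is undecidable for integer
matrices~\cite{Pat70}.

Finally, the two bounds on $\ell(n,k)$ in Theorem~\ref{th:partial} differ by
a factor $O(\sqrt n)$. We do not know the exact order of $\ell(n,n-1)$, which
lies between $2^n/\sqrt n$ and $2^n$.

\end{document}
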